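\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\alpx}{\mathsf{x}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\NCo}{\mathrm{NC}^{\circ}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\Res}{\operatorname{Res}}
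\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Labeled $k$-ary trees and Schur positivity]{Labeled $k$-ary trees, truncated affine arrangements, and Schur positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05A15; Secondary 05C05, 05E18, 52C35}
\keywords{labeled trees, Schur positivity, canopy, noncrossing partitions, hyperplane arrangements}

\begin{abstract}
Gessel, Griffin and Tewari proved that the generating function for ascents and descents in labeled binary trees is Schur positive, even when the canopy is fixed, and they asked for an extension to $k$-ary trees. We obtain one for every $k$. The direction in which an edge is read is decided by a turning rule, which is the usual convention when $k=2$. We prove that the trees with a given canopy, and with descents in given positions, are enumerated by an explicit sum of products of ribbon Schur functions. The full generating function is Schur positive, and its coefficients are $e$-positive in the $k$ ascent parameters and, separately, in the $k$ descent parameters. The proof rests on a telescoping product of triangular matrices.

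As an application we obtain permutation representations, with explicit characters, whose degrees count the regions of the truncated affine arrangements. We also show that simply comparing parents with children does not give a symmetric function when $k\ge3$, and that for binary trees our theorem extends to no Tamari intervals other than unions of canopy classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The enumeration of words by descents goes back to MacMahon \cite{MacMahon}. The words with a prescribed descent set are enumerated by a ribbon Schur function, and this ties the subject to the representation theory of the symmetric group. The tie is lost when a word is replaced by a labeled tree of fixed shape, because comparing the labels at the ends of each edge gives a series that is quasisymmetric but seldom symmetric. In 1995 Gessel found that symmetry returns when one sums over all binary trees, with separate weights for left and right ascents and descents, and he conjectured that the sum is Schur positive. Gessel, Griffin and Tewari \cite{GGT} proved this conjecture. They expanded the sum in ribbon Schur functions, showed by a bijection that positivity persists for a fixed canopy, and related its specializations to the Catalan, Shi, Linial and semiorder arrangements. Konvalinka and Tewari \cite{KT} later found an $e$-positive companion for binary trees satisfying a Smirnov condition.

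For $k$-ary trees with $k\geq 3$, the results known to us concern trees with distinct labels. Drake \cite{Drake} and Tewari \cite{Tewari} studied Gessel's polynomials, which record whether the $i$th child of a node is larger or smaller than its parent. Bernardi \cite{Bernardi} indexed the regions of many deformations of the braid arrangement by trees in which each node is compared with its last child. The problem of extending the symmetric function to $k$-ary trees is posed in \cite[Section 9]{GGT}, where the obstacle is identified as the lack of a suitable definition of ascents and descents. In this article we supply a definition, and we prove Schur positivity for every $k$ and every canopy.

Fix $k\ge2$. A \emph{$k$-ary tree} is a rooted tree whose edges are colored by $[k]=\{1,\dots,k\}$ so that the edges from a node to its children have distinct colors. We make every edge \emph{lean} left or right as follows.

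\begin{definition}[Turning rule]\label{def:turn}
At the root, an edge of color $1$ leans left and the other edges lean right. Suppose that a node $v$ is joined to its parent by an edge $f$ of color $i$. An edge of color $j$ from $v$ to a child leans left if $j<i$, leans right if $j>i$, and leans the same way as $f$ if $j=i$.
\end{definition}

Thus edges of color $1$ always lean left, edges of color $k$ always lean right, and the intermediate colors may lean either way. The \emph{left end} of an edge is the child if the edge leans left, and the parent if it leans right. The other end is the \emph{right end}.

A \emph{labeled} tree has a positive integer on each node, with repeats allowed. It is \emph{standard} if its labels are $1,\dots,n$, each used once. An edge is an \emph{ascent} if the label of its left end is at most the label of its right end, and a \emph{descent} otherwise. Write $\asc_i(T)$ and $\des_i(T)$ for the numbers of ascents and descents of color $i$ in $T$, and $\alpx^T$ for the product of $x_j$ over the labels $j$ of $T$. With parameters $\ba=(a_1,\dots,a_k)$ and $\bd=(d_1,\dots,d_k)$, define
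\begin{equation}
G=G(\alpx;\ba,\bd)\coloneqq\sum_{T}\ \alpx^T\prod_{i=1}^k a_i^{\asc_i(T)}d_i^{\des_i(T)},
\end{equation}
where $T$ runs over all nonempty labeled $k$-ary trees. Let $G_n$ be the part of degree $n$ in $\alpx$. For $k=2$ and $(a_1,d_1,a_2,d_2)=(\bar\lambda,\lambda,\bar\rho,\rho)$, this is exactly the series $G$ of \cite{GGT}.

Let $e_j$, $h_j$ and $r_\alpha$ denote the elementary, complete homogeneous and ribbon Schur functions. Put $H(z)=\sum_{j\ge0}h_jz^j$ and
\begin{equation}
s(u)\coloneqq\sum_{j=1}^k e_j(\ba)\,u^{j-1},\qquad t(u)\coloneqq\sum_{j=1}^k e_j(\bd)\,u^{j-1}.
\end{equation}

\begin{theorem}\label{thm:functional}
For every $k\geq2$,
\begin{equation}\label{eq:ribbonfe}
G=\sum_{n\ge1}\sum_{\alpha\vDash n}s(G)^{n-\ell(\alpha)}\,t(G)^{\ell(\alpha)-1}\,r_\alpha
\end{equation}
and
\begin{equation}\label{eq:productfe}
\prod_{i=1}^k\frac{1+a_iG}{1+d_iG}=H\bigl(s(G)-t(G)\bigr).
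\end{equation}
\end{theorem}

\begin{theorem}\label{thm:schur}
For every $k\ge2$, the series $G$ is symmetric and Schur positive. More precisely, it is a linear combination of ribbon Schur functions with coefficients in
$\bN[e_1(\ba),\dots,e_k(\ba),e_1(\bd),\dots,e_k(\bd)]$.
\end{theorem}

In particular, although the turning rule uses the order of the colors, $G$ is unchanged when the $a_i$ and the $d_i$ are permuted independently.

Our main result is finer. In Section~\ref{sec:prelim} we number the edges of a tree with $n$ nodes by the $n-1$ gaps between consecutive nodes in inorder. The colors, read in this order, form a word $\kappa\in[k]^{n-1}$ that we call the \emph{canopy}. The numbers of the descents form the \emph{descent set} $J\subseteq[n-1]$. Let $G_{\kappa,J}$ be the sum of $\alpx^T$ over the labeled trees with canopy $\kappa$ and descent set $J$. The set $\NC(\kappa,J)$ of \emph{admissible} noncrossing partitions of $[n]$, and the compositions $c_J(B)$, are defined in Section~\ref{sec:ribbon}.

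\begin{theorem}\label{thm:main}
For all $k\geq 2$, $n\ge1$, $\kappa\in[k]^{n-1}$ and $J\subseteq[n-1]$,
\[
G_{\kappa,J}=\sum_{\pi\in\NC(\kappa,J)}\ \prod_{B\in\pi}r_{c_J(B)}.
\]
In particular, $G_{\kappa,J}$ is symmetric and Schur positive.
\end{theorem}

For $k=2$, Theorems~\ref{thm:functional} and~\ref{thm:schur} are \cite[Theorems 1.1--1.3]{GGT}, and a weighted sum of Theorem~\ref{thm:main} over $J$ gives \cite[Theorems 1.5 and 1.6]{GGT}. The refinement by $J$ is not stated there, although for binary trees it can be read off from their bijection. The shape of our formulas follows \cite{GGT}, but the proof is different. For each inorder reading word we assemble the trees into triangular matrices, and the required identity comes from a product that telescopes.

The binary series reaches the Catalan, Shi and Linial arrangements. With $k$ colors we reach the whole family of \emph{truncated affine arrangements} of Postnikov and Stanley \cite{PS}, beyond the braid arrangement itself. For $0\le m\le k$, let $\mathcal{A}_n^{m,k}$ consist of the hyperplanes
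\[
y_i-y_j=-m+1,\,-m+2,\,\dots,\,k-1\qquad(1\le i<j\le n)
\]
in $\mathbb{R}^n$. The case $m>k$ is equivalent to this one under $y\mapsto -y$.

\begin{theorem}\label{thm:arr}
Choose any $k-m$ colors. Set $d_i=0$ for these colors, and set all other parameters equal to $1$. Then $G_n$ is the Frobenius characteristic of a permutation representation of $\mathfrak{S}_n$ whose degree is the number of regions of $\mathcal{A}_n^{m,k}$. Thus these regions are equinumerous with the standard $k$-ary trees on $n$ nodes having no descent of a chosen color. If $m<k$, the number of fixed points of a permutation with $\ell$ cycles is
\begin{equation}\label{eq:fixed}
\frac{1}{(k-m)^{\ell}}\sum_{j\ge0}(j+1)^{\ell-1}\,[z^j]\,(z^m+z^{m+1}+\dots+z^{k-1})^n.
\end{equation}
\end{theorem}

Two negative results complete the picture. For $k\ge3$, the turning rule gives statistics different from the parent--child statistics of \cite{Drake,Tewari}. The first result explains why we change them.

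\begin{theorem}\label{thm:nogo}
Let $k\ge3$. Give an edge of color $i$ the weight $u_i$ if the child has a larger label than the parent, and $v_i$ if it has a smaller label. If the labels are equal, give it one of $u_i,v_i$ by any rule whatever, provided that for edges at the root the choice depends only on $i$. Then the resulting generating function for labeled $k$-ary trees is not symmetric in $\alpx$.
\end{theorem}

The second is a converse to Theorem~\ref{thm:main} for binary trees. For a set $\cX$ of unlabeled trees, let $G^{\cX}_{\kappa,J}$ be the part of $G_{\kappa,J}$ coming from trees whose shape lies in $\cX$. A \emph{canopy class} is the set of all unlabeled trees with a given canopy.

\begin{theorem}\label{thm:tamari}
Let $k=2$, and let $\cX$ be an interval of the Tamari lattice. Then $G^{\cX}_{\kappa,J}$ is symmetric for all $\kappa$ and $J$ if and only if $\cX$ is a union of canopy classes.
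\end{theorem}

\smallskip
\noindent\textbf{Outline of the article.} Section~\ref{sec:prelim} fixes notation and defines inorder and the canopy. Section~\ref{sec:fe} contains the matrix identity and the proofs of Theorems~\ref{thm:functional} and~\ref{thm:schur}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ribbon}, Theorem~\ref{thm:arr} in Section~\ref{sec:arr}, and the two negative results in Section~\ref{sec:obstructions}. Section~\ref{sec:final} lists what remains open, and Appendix~\ref{app} gives $G_n$ for small $n$.

\section{Combinatorial preliminaries}\label{sec:prelim}

We refer to \cite[Chapter 7]{EC2} for symmetric functions. We write $[p,q]=\{p,p+1,\dots,q\}$.

\subsection{Words and symmetric functions}
For a word $w=w_1\cdots w_n$ in the positive integers, let $\alpx^w=x_{w_1}\cdots x_{w_n}$. An index $i<n$ is an \emph{ascent} of $w$ if $w_i\le w_{i+1}$, and a \emph{descent} otherwise. A composition $\alpha\vDash n$ with $\ell(\alpha)$ parts corresponds to the set $\set(\alpha)\subseteq[n-1]$ of its proper partial sums. The \emph{ribbon Schur function} $r_\alpha$ is the sum of $\alpx^w$ over the words of length $n$ with descent set $\set(\alpha)$. It is a skew Schur function, hence Schur positive. Concatenating words shows that a product of two ribbon Schur functions is a sum of two ribbon Schur functions.

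Summing over all nonempty words and all nonempty compositions, put
\begin{equation}\label{eq:W}
\begin{split}
W(s,t)\coloneqq\sum_w s^{\asc(w)}t^{\des(w)}\alpx^w
&=\sum_\alpha s^{|\alpha|-\ell(\alpha)}t^{\ell(\alpha)-1}r_\alpha\\
&=\sum_\alpha (s-t)^{|\alpha|-\ell(\alpha)}t^{\ell(\alpha)-1}h_\alpha .
\end{split}
\end{equation}
The last equality holds because $h_\alpha=h_{\alpha_1}h_{\alpha_2}\cdots$ enumerates the words whose descent set is contained in $\set(\alpha)$. The last sum is a geometric series, and evaluating it gives MacMahon's formula \cite{MacMahon} in the form
\begin{equation}\label{eq:macmahon}
\frac{1+sW(s,t)}{1+tW(s,t)}=H(s-t).
\end{equation}

The homomorphism $\ex$ sends $h_n$ to $x^n/n!$. For a symmetric function $f$, the coefficient of $x^n/n!$ in $\ex(f)$ is the coefficient of $x_1\cdots x_n$ in $f$.

\subsection{Trees of type $\theta$}
We need to vary the convention at the root. For $0\le\theta\le k$, a tree \emph{of type $\theta$} is a $k$-ary tree in which the edges at the root lean left if their color is at most $\theta$ and lean right otherwise, while all other edges follow the turning rule. The trees of the introduction have type $1$. The turning rule can now be restated as follows.
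\begin{equation}\label{eq:types}
\parbox{0.84\textwidth}{The subtree below an edge of color $i$ has type $i$ if the edge leans left, and type $i-1$ if the edge leans right.}
\end{equation}

\subsection{Inorder and the canopy}
The \emph{inorder} list of the nodes of a tree is defined recursively. First come the lists of the subtrees below the left-leaning edges at the root, in decreasing order of color. Then comes the root. Last come the lists of the subtrees below the right-leaning edges at the root, again in decreasing order of color.

Number the nodes $1,\dots,n$ in inorder, and call the space between $g$ and $g+1$ \emph{gap $g$}. The left end of every edge precedes its right end, and the subtree below an edge occupies an interval $[p,q]$. The \emph{gap of the edge} is $q$ if it leans left, and $p-1$ if it leans right.

This assignment is a bijection from the edges to $[n-1]$. Indeed, if the root has $j$ children, then the inorder list is a concatenation of $j+1$ pieces. The $j$ junctions are the gaps of the edges at the root, and the gaps inside the pieces are accounted for by induction.

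The \emph{canopy} is the word $\kappa_1\cdots\kappa_{n-1}$ in which $\kappa_g$ is the color of the edge with gap $g$. The \emph{descent set} of a labeled tree is the set of gaps of its descents, and its \emph{reading word} is the list of its labels in inorder. A labeled tree amounts to an unlabeled tree together with a reading word.

For $k=2$ we have $\kappa_g=2$ exactly when node $g$ has a right child. Writing $U$ for $1$ and $D$ for $2$ therefore gives the canopy of \cite{GGT,PRV}.

\begin{example}
Let $k=3$. The following table describes a tree with root $3$, its nodes being numbered in inorder.
\[
\begin{array}{l|cccccc}
\text{parent}\to\text{child}&1\to2&3\to1&3\to6&5\to4&6\to5&6\to7\\ \hline
\text{color}&2&1&3&2&2&3\\
\text{leans}&\text{right}&\text{left}&\text{right}&\text{left}&\text{left}&\text{right}\\
\text{gap}&1&2&3&4&5&6
\end{array}
\]
Its canopy is $213223$. With reading word $2124133$ its descent set is $\{1,4\}$, and it contributes $a_1a_2a_3^2d_2^2\,x_1^2x_2^2x_3^2x_4$ to $G$.
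\end{example}

\section{Two functional equations for \texorpdfstring{$G$}{G}}\label{sec:fe}

\subsection{Triangular matrices attached to a word}
Fix a word $w=w_1\cdots w_n$, and introduce commuting indeterminates $a_{g,i}$ and $d_{g,i}$ for $g\in[n-1]$ and $i\in[k]$. A \emph{tree on $[p,q]$} is a tree whose nodes are numbered $p,\dots,q$ in inorder, with node $v$ labeled $w_v$. Its gaps are $p,\dots,q-1$. An edge with gap $g$ and color $i$ has weight $a_{g,i}$ if it is an ascent, and $d_{g,i}$ if it is a descent. The weight of a tree is the product of the weights of its edges.

All matrices below are upper triangular of size $n\times n$, with entries written $M[p,q]$. Let $M^+$ be obtained from $M$ by keeping the entries with $p<q$ and $w_p\le w_q$, and replacing all others by zero. Define $M^-$ in the same way, keeping the entries with $p<q$ and $w_p>w_q$. If $M$ is unitriangular, then $M=I+M^++M^-$.

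\begin{lemma}\label{lem:group}
Let $M$ and $N$ be unitriangular. If $M^+=N^+=0$, then $(MN)^+=0$. If $M^-=N^-=0$, then $(MN)^-=0$.
\end{lemma}

\begin{proof}
In the first case $MN=I+M^-+N^-+M^-N^-$. A nonzero entry $(M^-N^-)[p,q]$ requires an index $v$ with $w_p>w_v>w_q$, so $w_p>w_q$. The second case follows in the same way from the transitivity of $\le$.
\end{proof}

This is the only property of the labels that we use. Splitting an algebra into two subalgebras in this way is the familiar device behind the factorizations of Baxter \cite{Baxter} and Atkinson \cite{Atkinson}.

For $0\le\theta\le k$, define unitriangular matrices $L_\theta$ and $R_\theta$ by
\begin{align*}
L_\theta[p,q]&=\text{total weight of the trees of type $\theta$ on $[p,q]$ with root $q$},\\
R_\theta[p,q]&=\text{total weight of the trees of type $\theta$ on $[p,q]$ with root $p$}.
\end{align*}
In the first case all edges at the root lean left, and in the second they all lean right. Hence
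\begin{equation}\label{eq:boundary}
L_0=R_k=I.
\end{equation}
The parts of a tree to the left and to the right of its root use disjoint sets of colors at the root, and so they can be chosen independently. Therefore
\begin{equation}\label{eq:LR}
\parbox{0.84\textwidth}{the trees of type $\theta$ on $[p,q]$ with root $v$ have total weight $L_\theta[p,v]\,R_\theta[v,q]$.}
\end{equation}

For $i\in[k]$, let $A_i$ and $D_i$ be the matrices whose only nonzero entries are $A_i[g,g+1]=a_{g,i}$ and $D_i[g,g+1]=d_{g,i}$. Put
\begin{equation}\label{eq:E}
E_i\coloneqq(R_iA_iL_{i-1})^++(R_iD_iL_{i-1})^-.
\end{equation}
The point of the turning rule is that the same matrix $E_i$ governs the edges of color $i$, whichever way they lean.

\begin{lemma}\label{lem:rec}
For $i\in[k]$ we have $L_i=L_{i-1}+L_iE_i$ and $R_{i-1}=R_i+E_iR_{i-1}$.
\end{lemma}

\begin{proof}
Consider the trees counted by $L_i[p,q]$. Those with no edge of color $i$ at the root are counted by $L_{i-1}[p,q]$. In any other, let $v$ be the child of $q$ along color $i$. Since $i$ is the largest left-leaning color, the subtree of $v$ comes first in inorder. It occupies $[p,g]$, where $g$ is the gap of the edge $vq$, and by \eqref{eq:types} it is an arbitrary tree of type $i$ with root $v$. What remains is an arbitrary tree of type $i-1$ on $[g+1,q]$ with root $q$. By \eqref{eq:LR}, the total weight for given $v$ and $g$ is
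\[
L_i[p,v]\cdot R_i[v,g]\,z_{g,i}\,L_{i-1}[g+1,q],
\]
where $z=a$ if $w_v\le w_q$ and $z=d$ otherwise. The sum over $g$ is $L_i[p,v]E_i[v,q]$. Summing over $v$ gives the first identity.

Next consider the trees counted by $R_{i-1}[p,q]$. Those with no edge of color $i$ at the root are counted by $R_i[p,q]$. In any other, let $v$ be the child of $p$ along color $i$. Since $i$ is the smallest right-leaning color, the subtree of $v$ comes last in inorder. It occupies $[g+1,q]$, where $g$ is the gap of the edge $pv$, and it is an arbitrary tree of type $i-1$ with root $v$. What remains is an arbitrary tree of type $i$ on $[p,g]$ with root $p$. The total weight for given $v$ and $g$ is
\[
R_i[p,g]\,z_{g,i}\,L_{i-1}[g+1,v]\cdot R_{i-1}[v,q],
\]
where now $z=a$ if $w_p\le w_v$ and $z=d$ otherwise. The sum over $g$ is $E_i[p,v]R_{i-1}[v,q]$, and the second identity follows.
\end{proof}

\subsection{The telescoping product}
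Let $X\coloneqq L_1R_1$. By \eqref{eq:LR}, the entry $X[p,q]$ is the total weight of the trees of type $1$ on $[p,q]$. Summing over all nonempty strictly decreasing sequences of colors, define
\[
S_{\ba}\coloneqq\sum_{i_1>\dots>i_j}A_{i_1}XA_{i_2}X\cdots XA_{i_j},\qquad
S_{\bd}\coloneqq\sum_{i_1>\dots>i_j}D_{i_1}XD_{i_2}X\cdots XD_{i_j}.
\]

\begin{proposition}\label{prop:key}
We have $L_\theta R_\theta=X$ for every $\theta$, and
\[
X^{-1}=I-S_{\ba}^{+}-S_{\bd}^{-}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:rec} says that $L_i(I-E_i)=L_{i-1}$ and $(I-E_i)R_{i-1}=R_i$. Hence
\[
L_iR_i=L_i(I-E_i)R_{i-1}=L_{i-1}R_{i-1},
\]
which proves the first claim. It follows that $R_iX^{-1}L_{i-1}=L_i^{-1}L_{i-1}=I-E_i$. Now set
\[
U_i\coloneqq R_i\,(X^{-1}+A_i)\,L_{i-1}=I-E_i+R_iA_iL_{i-1}.
\]
This matrix is unitriangular, and $U_i^+=0$ by \eqref{eq:E}. By Lemma~\ref{lem:group}, we have $(U_k\cdots U_1)^+=0$. On the other hand, using $L_{i-1}R_{i-1}=X$ and \eqref{eq:boundary},
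\begin{align*}
U_kU_{k-1}\cdots U_1&=(X^{-1}+A_k)\,X\,(X^{-1}+A_{k-1})\,X\cdots X\,(X^{-1}+A_1)\\
&=(I+A_kX)(I+A_{k-1}X)\cdots(I+A_1X)\,X^{-1}\\
&=X^{-1}+S_{\ba}.
\end{align*}
Therefore $(X^{-1})^+=-S_{\ba}^+$. The matrices $V_i\coloneqq R_i(X^{-1}+D_i)L_{i-1}$ satisfy $V_i^-=0$, and the same computation gives $(X^{-1})^-=-S_{\bd}^-$. Since $X^{-1}$ is unitriangular, the proof is complete.
\end{proof}

Put $K\coloneqq S_{\ba}^++S_{\bd}^-$. Then $X=I+K+K^2+\cdots$, that is,
\begin{equation}\label{eq:Xentry}
X[p,q]=\sum_{m\geq 0}\ \sum_{p=p_0<p_1<\dots<p_m=q}K[p_0,p_1]\cdots K[p_{m-1},p_m].
\end{equation}
For $p<q$, the definition of $K$ reads
\begin{equation}\label{eq:Kentry}
K[p,q]=\sum_{j\ge1}\ \sum_{p=g_1<\dots<g_j=q-1}Z_{p,q}(g_1,\dots,g_j)\prod_{l=1}^{j-1}X[g_l+1,g_{l+1}],
\end{equation}
where
\begin{equation}\label{eq:Z}
Z_{p,q}(g_1,\dots,g_j)\coloneqq\sum_{k\ge i_1>\dots>i_j\ge1}
\begin{cases}
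a_{g_1,i_1}\cdots a_{g_j,i_j}&\text{if }w_p\le w_q,\\
d_{g_1,i_1}\cdots d_{g_j,i_j}&\text{if }w_p>w_q.
\end{cases}
\end{equation}

\subsection{Summing over words}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
Let $\Phi(w)$ be the sum of $\prod_i a_i^{\asc_i(T)}d_i^{\des_i(T)}$ over the trees $T$ with reading word $w$, so that $G=\sum_w\Phi(w)\alpx^w$. Specialize $a_{g,i}=a_i$ and $d_{g,i}=d_i$. Then $X[p,q]$ becomes $\Phi(w_p\cdots w_q)$, and \eqref{eq:Z} becomes $e_j(\ba)$ or $e_j(\bd)$.

Equations \eqref{eq:Xentry} and \eqref{eq:Kentry} now express $\Phi(w)$ as a sum over all ways of building $w$ from a nonempty word $v=w_{p_0}\cdots w_{p_m}$ by inserting a list of nonempty words between every two consecutive letters. A list $(y_1,\dots,y_{j-1})$, which is empty when $j=1$, contributes the factor $e_j(\ba)\Phi(y_1)\cdots\Phi(y_{j-1})$ if it is inserted at an ascent of $v$. At a descent it contributes the same factor with $\bd$ in place of $\ba$.

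Multiply by $\alpx^w$ and sum over all $w$. For fixed $v$ the lists vary independently, so each ascent of $v$ contributes $s(G)$ and each descent contributes $t(G)$. Thus
\begin{equation}\label{eq:GW}
G=W\bigl(s(G),t(G)\bigr),
\end{equation}
which is \eqref{eq:ribbonfe}. Since $1+us(u)=\prod_i(1+a_iu)$ and $1+ut(u)=\prod_i(1+d_iu)$, substituting \eqref{eq:GW} into \eqref{eq:macmahon} gives \eqref{eq:productfe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
The part of degree $n$ of the right side of \eqref{eq:ribbonfe} is a polynomial with nonnegative integer coefficients in the $e_j(\ba)$, the $e_j(\bd)$, the $r_\alpha$, and $G_1,\dots,G_{n-1}$. A product of ribbon Schur functions is a sum of ribbon Schur functions, so the theorem follows by induction on $n$.
\end{proof}

\section{Admissible partitions and ribbon expansions}\label{sec:ribbon}

\subsection{Noncrossing partitions}
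A set partition of an interval is \emph{noncrossing} if there are no $p<p'<q<q'$ with $p,q$ in one block and $p',q'$ in another. Let $\NCo[p,q]$ be the set of noncrossing partitions of $[p,q]$ in which $p$ and $q$ lie in the same block. An \emph{arc} is a pair $(p',q')$ of consecutive elements of a block. Each gap $g\in[p,q-1]$ satisfies $p'\le g<q'$ for at least one arc $(p',q')$. These arcs are nested, and we say that the innermost one \emph{owns} $g$. An arc $(p',q')$ always owns the gap $p'$.

\begin{definition}
Let $\kappa\in[k]^{n-1}$ and $J\subseteq[n-1]$. A partition $\pi\in\NCo[1,n]$ is \emph{admissible} if, for every arc, the gaps $g_1<\dots<g_j$ that it owns satisfy the following two conditions.
\begin{enumerate}
\item We have $\kappa_{g_1}>\kappa_{g_2}>\dots>\kappa_{g_j}$.
\item Either all of $g_1,\dots,g_j$ lie in $J$, or none of them does.
\end{enumerate}
The set of admissible partitions is denoted by $\NC(\kappa,J)$. For a block $B=\{b_1<\dots<b_m\}$, let $c_J(B)$ be the composition of $m$ with
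\[
\set(c_J(B))=\{l\in[m-1]: b_l\in J\}.
\]
\end{definition}

When $k=2$, an arc of an admissible partition owns either one gap, or two gaps with colors $2,1$. This is how the augmented interlacing partitions of \cite[Section 4]{GGT} arise in our setting.

\subsection{The expansion for a fixed canopy}
We return to the fixed word $w$ and the matrix $X$ of Section~\ref{sec:fe}.

\begin{lemma}\label{lem:nc}
For $1\le p\le q\le n$,
\[
X[p,q]=\sum_{\pi\in\NCo[p,q]}\ \prod_{(p',q')}Z_{p',q'}(g_1,\dots,g_j),
\]
where the product is over the arcs of $\pi$, and $g_1<\dots<g_j$ are the gaps owned by $(p',q')$.
\end{lemma}

\begin{proof}
We use induction on $q-p$, the case $p=q$ being trivial. Let $\pi\in\NCo[p,q]$, let $\{p_0<\dots<p_m\}$ be the block containing $p$ and $q$, and let $(p',q')$ be an arc of this block. The interval $[p'+1,q'-1]$ is a union of blocks. Put $g_1=p'$, and as long as $g_l<q'-1$, let $g_{l+1}$ be the largest element of the block containing $g_l+1$. This produces $p'=g_1<\dots<g_j=q'-1$, and $\pi$ restricts to a partition in $\NCo[g_l+1,g_{l+1}]$ for each $l<j$. The arc $(p',q')$ owns exactly the gaps $g_1,\dots,g_j$. Every other gap below it is owned by the same arc as in the restricted partition.

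Conversely, any choice of $p_0,\dots,p_m$, of the sequences $g_1,\dots,g_j$, and of the restricted partitions arises from a unique $\pi$. The lemma follows on substituting \eqref{eq:Kentry} into \eqref{eq:Xentry} and applying the induction hypothesis to each $X[g_l+1,g_{l+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Lemma~\ref{lem:nc} with $[p,q]=[1,n]$, take the coefficient of
\[
\prod_{g\notin J}a_{g,\kappa_g}\prod_{g\in J}d_{g,\kappa_g}.
\]
On the left we get the number of trees with reading word $w$, canopy $\kappa$ and descent set $J$. On the right each gap is owned by exactly one arc, so by \eqref{eq:Z} each partition contributes $0$ or $1$. It contributes $1$ exactly when it lies in $\NC(\kappa,J)$ and
\begin{equation}\label{eq:compatible}
w_p>w_q\iff p\in J\qquad\text{for each of its arcs }(p,q).
\end{equation}
Now multiply by $\alpx^w$ and sum over all words of length $n$. For fixed $\pi$, condition \eqref{eq:compatible} says that the subword of $w$ on each block $B$ has descent set $\set(c_J(B))$. These subwords can be chosen independently, so $\pi$ contributes $\prod_Br_{c_J(B)}$.
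\end{proof}

\begin{example}
Let $k=3$ and $\kappa=321$. Five unlabeled trees have this canopy. Writing each edge as its left end followed by its right end, and listing the edges in the order of their gaps, they are
\[
(12,13,14),\quad(14,24,34),\quad(12,14,34),\quad(13,23,14),\quad(14,23,24).
\]
For $J=\emptyset$, none of the five has a symmetric generating function. All five partitions $1234$, $124/3$, $134/2$, $14/23$, $14/2/3$ are admissible, so the sum is
\[
G_{321,\emptyset}=h_4+2h_3h_1+h_2^2+h_2h_1^2.
\]
For $J=\{2\}$, only $1234$ and $14/23$ are admissible, and $G_{321,\{2\}}=r_{22}+r_2r_{11}$. The five trees have $2,2,1,3,3$ standard labelings with this descent set, in agreement with the degree $5+6$ of the right side.
\end{example}

The theorem also compares different canopies. Let $\Inv_J(\kappa)$ be the set of pairs $g<h$ such that $\kappa_g>\kappa_h$ and $g,h$ lie both in $J$ or both outside $J$.

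\begin{corollary}
Let $\kappa,\kappa'\in[k]^{n-1}$. If $\Inv_J(\kappa)\subseteq\Inv_J(\kappa')$, then $G_{\kappa',J}-G_{\kappa,J}$ is Schur positive. In particular, $G_{\kappa,J}$ depends on $\kappa$ only through $\Inv_J(\kappa)$.
\end{corollary}

\begin{proof}
A partition is admissible exactly when every pair $g<h$ of gaps with the same owner lies in $\Inv_J(\kappa)$. Hence $\NC(\kappa,J)\subseteq\NC(\kappa',J)$.
\end{proof}

\section{\texorpdfstring{$\mathfrak{S}_n$}{Sn}-modules from truncated affine arrangements}\label{sec:arr}

We first compute the character corresponding to $G_n$. The method is the Lagrange inversion used for the Linial arrangement in \cite[Section 5.2]{GGT}. Put
\[
\Delta(u)\coloneqq s(u)-t(u),\qquad \psi(u)\coloneqq\sum_{i=1}^k\log\frac{1+a_iu}{1+d_iu}.
\]

\begin{proposition}\label{prop:char}
Let the parameters be indeterminates, or complex numbers with $\sum_i a_i\ne\sum_i d_i$. Write $G_n=\sum_{\lambda\vdash n}\chi(\lambda)\,p_\lambda/z_\lambda$ in terms of power sums. If $\lambda$ has $\ell$ parts, then
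\[
\chi(\lambda)=(\ell-1)!\,[u^{\ell-1}]\,\Bigl(\frac{u}{\psi(u)}\Bigr)^{\ell}\Delta(u)^n.
\]
\end{proposition}

\begin{proof}
The hypothesis makes $u/\psi(u)$ a power series. Taking logarithms in \eqref{eq:productfe} gives $\psi(G)=\sum_{j\ge1}p_j\Delta(G)^j/j$. After replacing each $p_j$ by $zp_j$, this becomes $G=z\phi(G)$ with
\[
\phi(u)=\frac{u}{\psi(u)}\sum_{j\ge1}\frac{p_j}{j}\Delta(u)^j.
\]
By Lagrange inversion \cite[Theorem 5.4.2]{EC2}, the coefficient of $z^\ell$ in $G$ is $\frac1\ell[u^{\ell-1}]\phi(u)^\ell$. The formula now follows from
\[
\Bigl(\sum_{j\ge1}\frac{p_j}{j}\Delta(u)^j\Bigr)^{\ell}=\ell!\sum_{\ell(\lambda)=\ell}\frac{p_\lambda}{z_\lambda}\Delta(u)^{|\lambda|}.\qedhere
\]
\end{proof}

We use the following result of Postnikov and Stanley \cite[Theorem 9.1]{PS}; see also \cite[Section 6]{Bernardi}. The exponential generating function $f=1+x+\cdots$ for the numbers of regions of the arrangements $\mathcal{A}_n^{m,k}$ satisfies
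\begin{equation}\label{eq:PS}
f^{k-m}=\exp\Bigl(x\,\frac{f^k-f^m}{f-1}\Bigr)\quad\text{if }m<k,\qquad f=1+xf^k\quad\text{if }m=k.
\end{equation}
Each of these equations determines the coefficients of $f$ recursively.

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
For the given parameters,
\[
t(u)=\sum_{j=0}^{m-1}(1+u)^j,\qquad\Delta(u)=\sum_{j=m}^{k-1}(1+u)^j,
\]
and both polynomials have coefficients in $\bN$. By \eqref{eq:GW}, the last expression in \eqref{eq:W}, and induction on $n$, the function $G_n$ is a nonnegative integer combination of the $h_\alpha$. Each $h_\alpha$ is the Frobenius characteristic of the action on the cosets of a Young subgroup. Hence $G_n$ is the characteristic of a permutation representation. Its degree is the coefficient of $x_1\cdots x_n$, which counts the standard trees with no descent of a chosen color.

If $m<k$, applying $\ex$ to \eqref{eq:productfe} shows that $1+\ex(G)$ satisfies the first equation in \eqref{eq:PS}. If $m=k$, then all labeled trees have weight $1$, so $G=h_1(1+G)^k$ and $1+\ex(G)$ satisfies the second. In both cases the degree is the number of regions.

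Finally, let $m<k$, so that $\psi(u)=(k-m)\log(1+u)$. The substitution $1+u=e^y$ gives
\[
[u^{\ell-1}]\frac{u^\ell(1+u)^j}{\log^\ell(1+u)}
=\Res_{u=0}\frac{(1+u)^j}{\log^\ell(1+u)}
=\Res_{y=0}\frac{e^{(j+1)y}}{y^\ell}=\frac{(j+1)^{\ell-1}}{(\ell-1)!}.
\]
Expanding $\Delta(u)^n$ in powers of $1+u$ in Proposition~\ref{prop:char} now gives \eqref{eq:fixed}.
\end{proof}

For $(m,k)=(0,2)$, formula \eqref{eq:fixed} is the Linial character of \cite{GGT}. For $m=k-1$ it is $(mn+1)^{\ell-1}$, the character of the action on $m$-parking functions.

\begin{remark}
The higher semiorder arrangements are covered as well. Let $\mathcal I_{n,k-1}$ consist of the hyperplanes $y_i-y_j=\pm1,\dots,\pm(k-1)$. By \cite[Section 5.1]{GGT}, the Frobenius characteristic of the natural action on its regions is the part of degree $n$ of $M(H(1)-1)$, where $C(x)=M(x/(1-x))$ satisfies $C=x(1+C)^k$. Equivalently, $M(y)=y\bigl((1+M(y))^k-M(y)\bigr)$.

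Take all $a_i=1$, and choose complex numbers $d_i$ with $\prod_i(1+d_iu)=(1+u)^k-u$. Then $\Delta=1$, and \eqref{eq:productfe} becomes
\[
G=(H(1)-1)\bigl((1+G)^k-G\bigr).
\]
Hence $G_n$ is that Frobenius characteristic. For $k=2$ the $d_i$ are the primitive sixth roots of unity, as in \cite[Theorem 1.7]{GGT}.
\end{remark}

\section{Two obstructions to symmetry}\label{sec:obstructions}

\subsection{Comparing parents with children}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Since $k\ge3$, there are two colors $i\ne j$ for which ties at the root are resolved in the same way. Suppose first that they receive $u_i$ and $u_j$. Three shapes contribute to the coefficient of $u_iu_j$, namely a root with two children and two paths. In any contributing labeling, the labels weakly increase away from the root.

With labels $1,1,2$, the first shape has two such labelings and each path has one. All their ties occur at the root, so all four contribute. With labels $1,2,2$, each shape has only one such labeling. Hence $u_iu_jx_1^2x_2$ has coefficient $4$, whereas $u_iu_jx_1x_2^2$ has coefficient at most $3$.

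If the ties receive $v_i$ and $v_j$, the same argument applies to the coefficient of $v_iv_j$, with the labels $1$ and $2$ exchanged.
\end{proof}

\subsection{Intervals in the Tamari lattice}
Let $k=2$. For a binary tree $T$ on $[n]$, let $\last_T(p)$ be the last node of the subtree rooted at $p$. The Tamari order is given by $T\le T'$ if and only if $\last_T(p)\le\last_{T'}(p)$ for all $p$ \cite{HT}.

Its cover relations $T\lessdot T'$ are the \emph{rotations}. A node $q$ of $T$ with left child $p$ becomes the right child of $p$, and the former right subtree of $p$ becomes the left subtree of $q$. This changes only the value $\last(p)$, which increases from $q-1$ to $\last_T(q)$. We also use the fact that each canopy class is an interval of the Tamari lattice \cite{PRV}.

\begin{proof}[Proof of Theorem~\ref{thm:tamari}]
If $\cX$ is a union of canopy classes, apply Theorem~\ref{thm:main}. Otherwise some canopy class meets both $\cX=[T_0,T_1]$ and its complement. As the class is an interval, it contains a rotation $T\lessdot T'$ with exactly one of $T,T'$ in $\cX$. Let $\kappa$ be their common canopy, and let $p,q$ be the nodes involved. Since $p$ has a right child in $T'$ and $q$ has a left child in $T$, we have $\kappa_p=2$ and $\kappa_{q-1}=1$. In every tree with canopy $\kappa$, the edge with gap $p$ is the right edge of $p$, and the edge with gap $q-1$ is the left edge of $q$. Take $J=\{p,q-1\}$.

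Suppose that one node has label $1$ and all others have label $2$. The descents are then the edges whose right end is that node, and in a binary tree there are at most two such edges. Hence
\[
[x_1x_2^{n-1}]\,G^{\cX}_{\kappa,J}=\#\{\text{trees in $\cX$ with canopy $\kappa$ in which $q$ is the right child of $p$}\}.
\]
If instead one node has label $2$ and all others have label $1$, the descents are the edges whose left end is that node. Hence
\[
[x_1^{n-1}x_2]\,G^{\cX}_{\kappa,J}=\#\{\text{trees in $\cX$ with canopy $\kappa$ in which $p$ is the left child of $q$}\}.
\]
We show that exactly one of these two numbers is zero.

Suppose that $T\in\cX$, so that the second number is positive. Then $T'\not\le T_1$, which forces $\last_{T_1}(p)<\last_T(q)$. If $\last_{T_1}(p)\ge q$, then $q$ is a descendant of $p$ in $T_1$, and so
\[
\last_{T_1}(p)\ge\last_{T_1}(q)\ge\last_T(q),
\]
a contradiction. Thus $\last(p)<q$ throughout $\cX$, and the first number is zero.

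Suppose that $T'\in\cX$, so that the first number is positive. Then $T_0\not\le T$, which forces $\last_{T_0}(p)\ge q$. Thus $q$ is a descendant of $p$ throughout $\cX$, and the second number is zero.

In both cases $G^{\cX}_{\kappa,J}$ is not symmetric.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{enumerate}
\item The turning rule was suggested by the correspondence between $k$-ary trees and multichains of noncrossing partitions \cite{Edelman}, or minimal factorizations of a long cycle \cite{GJ}. The proofs above do not use that correspondence.

\item If $a_i=d_i$ for $1<i<k$, then the directions of the intermediate colors do not affect the weights. In that case $G$ does record the parent--child statistics, and this includes the local search trees of \cite{Tewari}. For general parameters, Theorem~\ref{thm:nogo} leaves open only tie-breaking rules in which even the convention at the root varies from tree to tree. We do not know whether such a rule can give a symmetric function.

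\item Lemma~\ref{lem:nc} holds one reading word at a time. It therefore shows that each $\Phi(w)$ lies in $\bN[e_1(\ba),\dots,e_k(\ba),e_1(\bd),\dots,e_k(\bd)]$, which extends the double $\gamma$-nonnegativity of \cite{GGT}. Our proof is not bijective, and we do not have a $k$-ary version of the bijection of \cite{GGT}. Nor have we found a natural $k$-ary version of the Smirnov trees of \cite{KT}.

\item We do not know whether Theorem~\ref{thm:tamari} holds for arbitrary sets $\cX$ of binary trees, or of $k$-ary trees. If it does, the canopy is the finest statistic on shapes for which Theorem~\ref{thm:main} has an analogue.
\end{enumerate}

\appendix
\section{The values of \texorpdfstring{$G_n$}{Gn} for small \texorpdfstring{$n$}{n}}\label{app}

Write $\sigma_j=e_j(\ba)$ and $\tau_j=e_j(\bd)$. For every $k$, equation \eqref{eq:ribbonfe} gives
\begin{align*}
G_1&=r_1,\\
G_2&=\sigma_1r_2+\tau_1r_{11},\\
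G_3&=\sigma_1^2r_3+\sigma_1\tau_1(r_{12}+r_{21})+\tau_1^2r_{111}+(\sigma_2r_2+\tau_2r_{11})\,r_1,\\
G_4&=\sum_{\alpha\vDash4}\sigma_1^{4-\ell(\alpha)}\tau_1^{\ell(\alpha)-1}r_\alpha
+(\sigma_2r_2+\tau_2r_{11})(\sigma_1r_2+\tau_1r_{11})+(\sigma_3r_2+\tau_3r_{11})\,r_1^2\\
&\qquad+\bigl(2\sigma_1\sigma_2r_3+(\sigma_1\tau_2+\sigma_2\tau_1)(r_{12}+r_{21})+2\tau_1\tau_2r_{111}\bigr)\,r_1.
\end{align*}
For $k=3$ with all parameters equal to $1$, these reduce to $h_1$, $3h_1^2$, $12h_1^3$ and $55h_1^4$, in agreement with the numbers of ternary trees.

\end{document}
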